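\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\para}[1]{\paragraph{#1}}

\begin{document}

\title{An Elementary Approach to Sparse Distribution Estimation\\ Under Local Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under local differential privacy, learning a distribution on $k$ symbols takes a number of samples that grows polynomially in $k$. Xiong, Sun, Mao, Wang, Shan and Huang showed that far fewer are needed when the distribution is approximately $s$-sparse: $O(s\log(k/s)/\eps^2\alpha^2)$ one-bit messages give $\ell_2$ error $\alpha$, and $s$ times as many give $\ell_1$ error $\alpha$. Their proof imports the restricted isometry property of random matrices and a stable recovery theorem. We give a proof of about one page that imports neither. It keeps their random matrix and their privatization scheme, and decodes by least squares over the simplex. The analysis is a union bound over a finite set of integer vectors and two second moment computations. The same method gives their symmetric and medium privacy results.
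\end{abstract}

\noindent\textbf{Keywords:} local differential privacy, sparse distribution estimation, Maurey's empirical method.

\section{Introduction}
In the local model of differential privacy (LDP) \cite{warner,duchi}, users randomize their own data, and a server draws conclusions from the randomized messages. A basic task is to learn the distribution of the data. This is expensive on a large universe, but in many applications a few symbols carry nearly all of the mass.

Acharya, Kairouz, Liu and Sun \cite{akls} determined the sample complexity for strictly sparse distributions. Their one-bit scheme needs at least as many users as there are symbols. Xiong et al.\ \cite{xiong} lifted this restriction and allowed approximate sparsity, by having each user report a noisy entry of a random sign matrix with few rows. Their argument rests on two substantial theorems. The first says that the matrix has the restricted isometry property (RIP); it is proved by two-sided concentration and a net on each sparse subspace \cite{baraniuk}. The second says that RIP implies stable recovery; it is proved by decomposing the points of a polytope into sparse vectors \cite{cai}.

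This paper shows that both theorems can be dispensed with. Specifically:
\begin{enumerate}
\item We prove the main theorem of \cite{xiong} from first principles. As there, the matrix has $O(s\log(k/s))$ rows, one matrix serves all approximately sparse distributions, each user sends one bit, and decoding takes polynomial time.
\item We obtain the symmetric scheme of \cite{xiong} by changing one variance computation.
\item We obtain the medium privacy bounds of \cite{xiong} without Kronecker products or hierarchical recovery.
\end{enumerate}
The idea is to test the matrix only on integer vectors of $\ell_1$ norm $O(s)$. There are few enough of them for a union bound. Up to scaling, every vector is the \emph{mean} of a random such vector, and the expectation of a quadratic form can be computed exactly. We therefore never approximate a vector by a net point, and never need an upper bound on the action of the matrix.

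\subsection{Problem Definition and Results}
Let $\Delta_k$ be the simplex of distributions on $[k]$. User $i\in[n]$ holds $X_i$, and the $X_i$ are independent with unknown law $p\in\Delta_k$. We write $e_x$ for a standard basis vector and $r_+=\max\{r,0\}$.

\para{Local privacy.} Each user sends a single message through a channel $Q$. The channel is $\eps$-LDP if $Q(y|x)\le e^\eps Q(y|x')$ for all inputs $x,x'$ and outputs $y$. We put
\[
c_\eps=\frac{e^\eps+1}{e^\eps-1}\le 1+\frac2\eps .
\]

\para{LDP distribution estimation.} From the messages, the server computes $\hat p\in\Delta_k$. The sample complexity is the number of users needed for $\E\|\hat p-p\|\le\alpha$, in the $\ell_1$ or $\ell_2$ norm. Since the error never exceeds $2$, we take $0<\alpha\le2$.

\para{Sparsity.} Let $1\le s\le k$ be an integer. We call $p$ \emph{$(s,\lambda)$-sparse} if its mass outside some set of $s$ symbols is at most $\lambda$, and \emph{$s$-sparse} if this holds with $\lambda=0$. In asymptotic bounds, $\log(k/s)$ stands for $\ln(3k/s)$.

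\para{Results.} The main theorem is the following one, from \cite[Theorems 1.1 and 2.2]{xiong}. Its exact form, which covers approximate sparsity, is Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
For $0<\eps<1$, a one-bit $\eps$-LDP scheme learns every $s$-sparse distribution to $\ell_2$ error $\alpha$ from $O\big(\frac{s\log(k/s)}{\eps^2\alpha^2}\big)$ samples, and to $\ell_1$ error $\alpha$ from $O\big(\frac{s^2\log(k/s)}{\eps^2\alpha^2}\big)$ samples.
\end{theorem}

The whole proof consists of Lemma~\ref{lem:avg}, Theorem~\ref{thm:error} and Lemma~\ref{lem:random}. Sections~\ref{sec:sym} and~\ref{sec:medium} treat the further results of \cite{xiong}, including the next one.

\begin{theorem}[Informal]\label{thm:informal2}
For $1\le\eps\le\ln s$ and $b\ge1$, a $b$-bit $\eps$-LDP scheme with public randomness learns every $s$-sparse distribution to $\ell_2$ error $\alpha$ from $O\big(\frac{s\log(k/s)}{\min\{e^\eps,2^b\}\alpha^2}\big)$ samples, and to $\ell_1$ error $\alpha$ from $O\big(\frac{s^2\log(k/s)}{\min\{e^\eps,2^b\}\alpha^2}\big)$ samples.
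\end{theorem}

\subsection{Related work}
The privatization schemes in Sections~\ref{sec:onebit} and~\ref{sec:sym} are those of \cite{xiong}. They descend from Hadamard response \cite{asz} and its one-bit version \cite{as}. The upper bound in \cite{akls} follows one-bit Hadamard response with a sparse projection, and is proved with sub-Gaussian tails and a covering argument. Our proof of the main theorem uses only the variance of the privacy noise.

The closest work in technique is that of Oliveira \cite[Lemma 5.1]{oliveira} and of Lecu\'e and Mendelson \cite{lm}. They use Maurey's sampling method \cite{pisier} to extend a lower bound on a quadratic form from sparse vectors to all vectors, and the computation in Lemma~\ref{lem:avg} is theirs. Both papers first prove the lower bound uniformly over all sparse vectors, by a PAC-Bayesian argument in \cite{oliveira} and by VC theory in \cite{lm}. We omit that step, because the computation evaluates the form at only finitely many points. Counting these points is itself a classical device in covering estimates and convex aggregation; see, e.g., \cite{bellec}. The tail bound for a single vector in Lemma~\ref{lem:random} is the easy half of Achlioptas's Johnson--Lindenstrauss lemma \cite{achlioptas}.

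It is also known that nonnegativity or simplex constraints can take the place of $\ell_1$ regularization \cite{slawski,kj,lrs}. Our decoder, and the inequalities \eqref{eq:fit} and \eqref{eq:cone}, come from that line of work. Our contribution is the shortcut above and the resulting self-contained proof.

\subsection{Preliminaries on Sign Matrices}
For $A\in\{\pm1\}^{m\times k}$ we always write $B=A/\sqrt m$, so the columns of $B$ are unit vectors. Let $W_t$ be the set of all sums of $t$ vectors from $\{\pm e_1,\dots,\pm e_k\}$, with repetition allowed.

\begin{definition}
The matrix $A$ is \emph{$s$-good} if $\|w\|_2^2\le2\|Bw\|_2^2$ for every $w\in W_t$, where $t=36s+1$.
\end{definition}

\begin{lemma}\label{lem:avg}
If $A$ is $s$-good, then every $v\in\real^k$ satisfies
\[
\|v\|_2^2\le 2\|Bv\|_2^2+\frac{\|v\|_1^2}{36s}.
\]
\end{lemma}
\begin{proof}
By scaling, assume $\|v\|_1=1$. The matrix $M=2B^TB-I$ has unit diagonal, and $w^TMw\ge0$ on $W_t$. Draw $Z_1,\dots,Z_t$ independently, each equal to $\operatorname{sign}(v_x)e_x$ with probability $|v_x|$. Then $\E Z_i=v$, $Z_i^TMZ_i=1$, and $w=\sum_iZ_i$ lies in $W_t$. Hence
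\[
0\le\E[w^TMw]=t+t(t-1)\,v^TMv .
\]
Thus $v^TMv\ge-1/(36s)$, which is the claim.
\end{proof}

\section{One-Bit Privatization with Least Squares}\label{sec:onebit}
Fix $A\in\{\pm1\}^{m\times k}$ and let $n\ge m$. Split the users into groups $S_1,\dots,S_m$, each of size at least $\lfloor n/m\rfloor\ge n/(2m)$.

\para{Algorithm 1.}
\begin{enumerate}
\item User $i\in S_j$ sends $Y_i=A_{j,X_i}$ with probability $\frac{e^\eps}{e^\eps+1}$, and $Y_i=-A_{j,X_i}$ otherwise.
\item The server forms $y\in\real^m$ with $y_j=\frac{c_\eps}{\sqrt m\,|S_j|}\sum_{i\in S_j}Y_i$.
\item It outputs a minimizer $\hat p$ of $\|Bq-y\|_2$ over $q\in\Delta_k$.
\end{enumerate}
Each value of the message has probability $\frac{e^\eps}{e^\eps+1}$ or $\frac1{e^\eps+1}$, so the scheme is $\eps$-LDP. Step 3 is a convex quadratic program. It involves neither $s$ nor a bound on the noise.

\begin{theorem}[Estimation error]\label{thm:error}
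If $A$ is $s$-good and $p$ is $(s,\lambda)$-sparse, then Algorithm 1 satisfies
\[
\E\|\hat p-p\|_2\le 6c_\eps\sqrt{\frac mn}+\frac{\lambda}{2\sqrt s},
\qquad
\E\|\hat p-p\|_1\le 12c_\eps\sqrt{\frac{sm}n}+3\lambda .
\]
\end{theorem}
\begin{proof}
Put $\xi=y-Bp$ and $v=\hat p-p$. For $i\in S_j$, the $Y_i$ are independent signs with mean $(Ap)_j/c_\eps$. So $\E y=Bp$ and
\begin{equation}\label{eq:noise}
\E\|\xi\|_2^2=\sum_{j=1}^m\var(y_j)\le\sum_{j=1}^m\frac{c_\eps^2}{m|S_j|}\le\frac{2c_\eps^2m}{n}.
\end{equation}
Since $\hat p$ fits $y$ at least as well as $p$ does,
\begin{equation}\label{eq:fit}
\|Bv\|_2\le\|B\hat p-y\|_2+\|y-Bp\|_2\le2\|\xi\|_2 .
\end{equation}
Let $T$ be a set of $s$ symbols outside which $p$ has mass at most $\lambda$. The entries of $v$ sum to zero and $\hat p\ge0$, so
\begin{equation}\label{eq:cone}
\|v\|_1=2\sum_x(p_x-\hat p_x)_+\le2\sum_{x\in T}|v_x|+2\sum_{x\notin T}p_x\le2\sqrt s\,\|v\|_2+2\lambda .
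\end{equation}
Take square roots in Lemma~\ref{lem:avg} and insert \eqref{eq:fit} and \eqref{eq:cone}:
\[
\|v\|_2\le\sqrt2\,\|Bv\|_2+\frac{\|v\|_1}{6\sqrt s}\le2\sqrt2\,\|\xi\|_2+\frac{\|v\|_2}3+\frac{\lambda}{3\sqrt s}.
\]
Hence $\|v\|_2\le3\sqrt2\,\|\xi\|_2+\lambda/(2\sqrt s)$. The $\ell_2$ bound follows from \eqref{eq:noise} and Jensen's inequality, and the $\ell_1$ bound then follows from \eqref{eq:cone}.
\end{proof}

An additive error $\eta$ in the objective of Step 3 adds $\eta$ to the right side of \eqref{eq:fit}, and so at most $3\eta$ to the $\ell_2$ bound. A polynomial time approximate solver is therefore enough.

\subsection{Guarantees on Random Matrices}
A Rademacher matrix has independent, uniformly random $\pm1$ entries.

\begin{lemma}\label{lem:random}
If $m\ge1800\,s\ln(3k/s)$, then an $m\times k$ Rademacher matrix is $s$-good with probability at least $1-e^{-m/48}$.
\end{lemma}
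\begin{proof}
Fix $w\ne0$ and let $U_j=(Aw)_j^2/\|w\|_2^2$. The $U_j$ are independent, with $\E U_j=1$ and $\E U_j^2=3-2\|w\|_4^4/\|w\|_2^4\le3$. As $e^{-r}\le1-r+r^2/2$ for $r\ge0$, we have $\E e^{-U_j/6}\le1-\frac16+\frac1{24}\le e^{-1/8}$. By Markov's inequality,
\[
\Pr\big[2\|Bw\|_2^2<\|w\|_2^2\big]=\Pr\Big[\sum_jU_j<\frac m2\Big]\le e^{m/12}e^{-m/8}=e^{-m/24}.
\]
An element of $W_t$ is determined by a multiset of $t$ out of $2k$ vectors. For $t=36s+1$ we have $1+2k/t\le\frac{19k}{18s}$, so
\[
|W_t|\le\binom{2k+t-1}{t}\le\Big(e\Big(1+\frac{2k}t\Big)\Big)^t\le\Big(\frac{3k}s\Big)^{37s}\le e^{m/48}.
\]
A union bound over $W_t$ finishes the proof.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $m=\lceil1800\,s\ln(3k/s)\rceil$ and let $A$ be an $m\times k$ Rademacher matrix. Algorithm 1 is $\eps$-LDP and uses one bit per user. With probability at least $1-e^{-m/48}$ over $A$, the following hold simultaneously for all $p$, $n$, $\eps>0$ and $\alpha\in(0,2]$.
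\begin{enumerate}
\item If $n\ge144c_\eps^2m/\alpha^2$, then $\E\|\hat p-p\|_2\le\alpha$ for $(s,\sqrt s\alpha)$-sparse $p$.
\item If $n\ge144c_\eps^2sm/\alpha^2$, then $\E\|\hat p-p\|_1$ is at most $\alpha$ for $s$-sparse $p$, and at most $4\alpha$ for $(s,\alpha)$-sparse $p$.
\end{enumerate}
For $\eps=O(1)$, these sample sizes are $O\big(\frac{s\log(k/s)}{\eps^2\alpha^2}\big)$ and $O\big(\frac{s^2\log(k/s)}{\eps^2\alpha^2}\big)$.
\end{theorem}
\begin{proof}
In both cases $n\ge m$. Apply Lemma~\ref{lem:random} and Theorem~\ref{thm:error}.
\end{proof}

A good matrix can be fixed once and for all, after which the scheme needs no shared randomness. The number of users may be far smaller than $k$.

\para{Constants.} Two constants differ from the printed statement of \cite[Theorem 2.2]{xiong}, and neither is a loss. For approximately sparse $p$, the proof there also gives a constant multiple of $\alpha$. The failure probability printed there as $e^{-m}$ has to be read as $e^{-\Omega(m)}$: two given columns coincide with probability $2^{-m}>e^{-m}$, and no decoder can then tell the corresponding point masses apart.

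\para{Lower bound.} For $\eps=O(1)$ and $s\le k/100$, the $\ell_1$ sample complexity is optimal up to a constant by \cite[Theorem 1]{akls}. As in \cite{xiong}, that result is only quoted for comparison.

\section{Symmetric Privatization}\label{sec:sym}
A scheme is symmetric if all users apply the same channel. To achieve this, let user $i$ pick a row $J_i\in[m]$ uniformly at random, compute $Y_i$ from that row as in Step 1, and send $(J_i,Y_i)$. This is the channel of \cite[Theorem 3.5]{xiong}, whose response matrix stacks $A$ on $-A$. The server runs Step 3 with
\[
y=\frac1n\sum_{i=1}^n c_\eps\sqrt m\;Y_i\,e_{J_i}.
\]

\begin{theorem}
This scheme is $\eps$-LDP and satisfies the error bounds of Theorems~\ref{thm:error} and~\ref{thm:main}. With $m$ as in Theorem~\ref{thm:main}, a message has $\log_2s+\log_2\ln(3k/s)+O(1)$ bits.
\end{theorem}
\begin{proof}
There are $2m$ messages, each of probability $\frac{e^\eps}{m(e^\eps+1)}$ or $\frac1{m(e^\eps+1)}$. This gives the privacy and communication claims. The vector $y$ is an average of $n$ independent vectors with mean $Bp$ and norm $c_\eps\sqrt m$, so $\E\|y-Bp\|_2^2\le c_\eps^2m/n$. Thus the bound in \eqref{eq:noise} holds, and the proof of Theorem~\ref{thm:error} uses nothing else about $y$.
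\end{proof}

\section{Privatization for Medium Privacy Regimes}\label{sec:medium}
Now let $\eps\ge1$, let $p$ be $s$-sparse, and let $L\le\min\{e^\eps,s\}$ be a positive integer. Randomized response (RR) on $K$ symbols sends its input with probability $\gamma=\frac{e^\eps-1}{e^\eps-1+K}$, and a uniform symbol otherwise. It is $\eps$-LDP, and $\gamma\ge1/5$ when $K\le2L$. The proofs for this section are in the appendix.

\para{Privatization by blocks.} Following \cite{xiong}, pad the universe to size $Ld$, where $d=\lceil k/L\rceil$, and identify it with $[L]\times[d]$ by a public uniformly random bijection. Given $\beta>0$, put
\[
\sigma=\min\{d,\lceil(1+\beta)s/L\rceil\},\qquad m=\lceil1800\,\sigma\ln(3d/\sigma)\rceil,
\]
and draw an $m\times d$ Rademacher matrix $A$. Form the groups $S_j$ as before. A user in $S_j$ who holds $x=(\ell,u)$ applies RR on $2L$ symbols to $f_j(x)=(\ell,A_{j,u})$.

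\para{Estimation.} Let $F_j$ be the linear map that takes the law of $X$ to the law of $f_j(X)$. Let $H_j$ be the empirical distribution of the messages from $S_j$, and put $y_j=(H_j-\frac{1-\gamma}{2L}\mathbf 1)/\gamma$. The server outputs a minimizer $\hat p$ of $\sum_j\|F_jq-y_j\|_2^2$ over $q\in\Delta_k$.

\begin{theorem}\label{thm:blocks}
Fix an $s$-sparse $p$ and $n\ge m$. With probability at least $1-Le^{-\beta^2s/((2+\beta)L)}-e^{-m/48}$ over the bijection and $A$,
\[
\E\|\hat p-p\|_2=O\big(\sqrt{m/n}\big),\qquad \E\|\hat p-p\|_1=O\big(\sqrt{sm/n}\big).
\]
\end{theorem}

Messages have $\lceil\log_2L\rceil+1$ bits, and $m=O\big(\frac{(1+\beta)s}{L}\ln\big(3+\frac{k}{(1+\beta)s}\big)\big)$. This recovers \cite[Theorem 4.3]{xiong} in the form proved in the appendix of that paper, where the first failure term is $Le^{-\min\{\beta,\beta^2\}s/(4L)}$.

\para{Removing the factor $1+\beta$.} When $L$ is close to $s$, the parameter $\beta$ must be taken logarithmic, both here and in \cite{xiong}. To get Theorem~\ref{thm:informal2} in its entire range, we use more public randomness, in the form of local hashing \cite{wang}. Hashing was applied to sparse distributions, without privacy, in \cite[Section 3]{akls}, and we claim no novelty for this variant.

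Let $L\ge2$, and let $h_1,\dots,h_n:[k]\to[L]$ be public, independent, uniformly random functions. User $i$ applies RR on $L$ symbols to $h_i(X_i)$ and sends the result $Y_i$. Put
\[
N_x=|\{i:Y_i=h_i(x)\}|,\qquad g=\gamma\Big(1-\frac1L\Big)\ge\frac1{10},\qquad \tilde p_x=\frac{N_x-n/L}{gn}.
\]
The server outputs the Euclidean projection $\hat p$ of $\tilde p$ onto $\Delta_k$.

\begin{theorem}\label{thm:hash}
For every $s$-sparse $p$, with the expectation also taken over the $h_i$,
\[
\E\|\hat p-p\|_2=O\bigg(\sqrt{\frac{s\ln(3k/s)}{nL}}\bigg),\qquad
\E\|\hat p-p\|_1=O\bigg(\sqrt{\frac{s^2\ln(3k/s)}{nL}}\bigg).
\]
\end{theorem}
Theorem~\ref{thm:informal2} is the case $L=\lfloor\min\{e^\eps,2^b\}\rfloor$.

\section{Conclusion}
The one-bit scheme of Xiong et al.\ needs a single property of its matrix: it must not shrink any of a finite list of integer vectors by much. A union bound verifies this property, averaging extends it to all vectors at the price of an $\ell_1$ term, and the simplex constraint absorbs that term. The same property suffices for the symmetric scheme and for the block scheme at medium privacy. We have not tried to optimize the constants.

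\appendix
\section{Missing proofs from Section~\ref{sec:medium}}
Nothing here is needed for the main theorem. Put $v=\hat p-p$. Inequality \eqref{eq:cone} holds for any $\hat p\in\Delta_k$ and gives $\|v\|_1\le2\sqrt s\|v\|_2$, so it suffices to prove the $\ell_2$ bounds.

\subsection{Proof of Theorem~\ref{thm:blocks}}
\begin{proof}
The number $N$ of support points of $p$ in a block $\{\ell\}\times[d]$ is hypergeometric, with mean at most $\mu=s/L$. Its moment generating function is at most that of the corresponding binomial \cite[Theorem 4]{hoeffding}. So the Chernoff bound $\Pr[N\ge(1+\beta)\mu]\le e^{-\beta^2\mu/(2+\beta)}$ applies. By a union bound and Lemma~\ref{lem:random}, with the stated probability every block has at most $\sigma$ support points and $A$ is $\sigma$-good. Fix such an outcome.

The vector $H_j$ is an average of $|S_j|$ independent unit vectors, and $\E y_j=F_jp$. Hence $\E\|y_j-F_jp\|_2^2\le1/(\gamma^2|S_j|)\le50m/n$. Put $D=\frac1m\sum_j\|F_jv\|_2^2$. The triangle inequality, used as in \eqref{eq:fit}, gives $\E D\le200m/n$.

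Let $v^{(\ell)}\in\real^d$ be the $\ell$th block of $v$, and let $r_\ell$ be the sum of its entries. The two entries of $F_jv$ indexed by $(\ell,\pm1)$ are $\frac12\big(r_\ell\pm(Av^{(\ell)})_j\big)$. Therefore
\[
2D=\sum_\ell\big(r_\ell^2+\|Bv^{(\ell)}\|_2^2\big).
\]
Negative entries of $v$ occur only on the support of $p$, so
\[
\|v^{(\ell)}\|_1=r_\ell+2\sum_u(-v^{(\ell)}_u)_+\le|r_\ell|+2\sqrt\sigma\,\|v^{(\ell)}\|_2 .
\]
The square of the right side is at most $2r_\ell^2+8\sigma\|v^{(\ell)}\|_2^2$. Lemma~\ref{lem:avg} now gives
\[
\|v^{(\ell)}\|_2^2\le2\|Bv^{(\ell)}\|_2^2+\frac{r_\ell^2}{18\sigma}+\frac29\|v^{(\ell)}\|_2^2 .
\]
Summing over $\ell$ yields $\frac79\|v\|_2^2\le4D$, and so $\E\|v\|_2^2=O(m/n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hash}}
\begin{proof}
We split the noise at a threshold, as in the classical analysis of soft thresholding \cite{dj}. Put
\[
\mu=n/L,\qquad \rho=\ln(3k/s),\qquad \theta=\min\{1,\sqrt{\rho/\mu}\},\qquad \tau=2\rho/\theta\le2\sqrt{\mu\rho}+2\rho .
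\]
The count $N_x$ is binomial with parameters $n$ and $1/L+gp_x$. Thus $z=gn(\tilde p-p)$ has entries $z_x=N_x-\E N_x$. Since $\hat p$ is the projection of $\tilde p$ onto a convex set containing $p$, we have $\|v\|_2^2\le\langle\tilde p-p,v\rangle$. Outside the support $T$ of $p$ we have $v_x\ge0$, so by Cauchy--Schwarz
\begin{equation}\label{eq:split}
gn\|v\|_2^2\le\langle z,v\rangle\le R\|v\|_2+\tau\|v\|_1,
\qquad R^2=\sum_{x\in T}z_x^2+\sum_{x\notin T}(z_x-\tau)_+^2 .
\end{equation}

The first sum in $R^2$ has expectation at most $\sum_{x\in T}\E N_x\le s\mu+n\le2s\mu$, because $L\le s$. For the second sum, let $\phi(r)=e^r-1-r\ge0$. For $a,r\ge0$ we have $\phi(a+r)\ge e^a\phi(r)\ge e^ar^2/2$, and so
\[
(z_x-\tau)_+^2\le2\theta^{-2}e^{-\theta\tau}\phi(\theta z_x).
\]
If $x\notin T$, then $N_x$ has mean $\mu$, so $\E e^{\theta z_x}\le e^{\mu\phi(\theta)}\le e^{\mu\theta^2}$. Using $e^a-1\le ae^a$ and $\mu\theta^2\le\rho$, we get
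\[
\E(z_x-\tau)_+^2\le2\theta^{-2}e^{-2\rho}\big(e^{\mu\theta^2}-1\big)\le2\mu e^{-\rho}\le\frac{s\mu}k .
\]
Hence $\E R^2\le3s\mu$.

Finally, $\|v\|_1\le\min\{2\sqrt s\|v\|_2,2\}$, so \eqref{eq:split} gives $gn\|v\|_2^2\le(R+4\sqrt{s\mu\rho})\|v\|_2+4\rho$. Therefore
\[
\|v\|_2\le\frac{R+4\sqrt{s\mu\rho}}{gn}+2\sqrt{\frac{\rho}{gn}} .
\]
Since $g\ge1/10$, $\rho\ge1$ and $L\le s$, the right side has expectation $O\big(\sqrt{s\rho/(nL)}\big)$.
\end{proof}

\end{document}
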